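\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sm}{\setminus}
\newcommand{\defterm}[1]{\textbf{#1}}
\DeclareMathOperator{\ehr}{\mathsf{ehr}}
\DeclareMathOperator{\Pan}{\mathsf{Pan}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Ehrhart polynomials of paving and panhandle matroids from one beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
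We give a short proof of the formulas of Hanely, Martin, McGinnis, Miyata, Nasr, Vindas-Mel\'endez, and Yin for the Ehrhart polynomials of paving matroids, panhandle matroids, and stressed-hyperplane relaxations. All three come from counting the lattice points in a cap of a dilated hypersimplex. We pass from the count to its closed form by expanding one beta integral in two ways with the binomial theorem.
\end{abstract}

\maketitle

\section{Introduction}

For a polytope $P\subset\R^n$ with integer vertices, the number of lattice points in the dilate $tP$ is a polynomial in the positive integer $t$, called the \defterm{Ehrhart polynomial} $\ehr_P(t)$ \cite{Ehrhart}. The polytopes considered here come from matroids. The \defterm{base polytope} $\Po_M$ of a matroid $M$ has the indicator vectors of the bases as its vertices, and we write $\ehr_M(t)$ for its Ehrhart polynomial.

The first case to be understood was the uniform matroid $U_{r,n}$, whose base polytope is the \defterm{hypersimplex}. Its Ehrhart polynomial was found by Katzman \cite{Katzman}. Ferroni \cite{FerroniMinimal,FerroniNotPositive} treated sparse paving matroids by cutting copies of the base polytope of a minimal matroid away from the hypersimplex. Hanely, Martin, McGinnis, Miyata, Nasr, Vindas-Mel\'endez, and Yin \cite{HMM} extended this to all paving matroids, where the pieces cut away are base polytopes of \defterm{panhandle matroids}. Their main theorem \cite[Thm.~5.11]{HMM} says that a paving matroid $M$ of rank $r$ on $n$ elements, with $|\HH_s|$ hyperplanes of size $s$, satisfies
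\begin{equation}\label{eq:main}
\ehr_M(t)=\ehr_{U_{r,n}}(t)-\sum_{s=r}^{n-1}|\HH_s|\,\frac{n-s}{(n-1)!}\binom{t-1+n-s}{n-s}\tilde\phi_{r,s,n}(t),
\end{equation}
where
\begin{equation}\label{eq:tildephi}
\tilde\phi_{r,s,n}(t)=\sum_{i=0}^{s-r}(-1)^i\binom{s}{i}\sum_{\ell=0}^{s-1}(n-2-\ell)!\,\ell!\binom{s-2-\ell-i+t(s-r-i+1)}{s-1-\ell}\binom{s-1-i+t(s-r-i)}{\ell}.
\end{equation}
They gave companion formulas for panhandle matroids and for the relaxation of a stressed hyperplane in an arbitrary matroid. These particular expressions are the starting point from which Deligeorgaki, McGinnis, and Vindas-Mel\'endez \cite{DMV} proved that panhandle matroids are Ehrhart positive, and that $\ehr_M$ is coefficientwise at most $\ehr_{U_{r,n}}$ for paving $M$.

The proof in \cite{HMM} has a geometric part and an algebraic part. The geometric part relaxes one hyperplane at a time, and it has since been streamlined. Ferroni and Schr\"oter \cite{FS}, building on the split matroids of Joswig and Schr\"oter \cite{JS}, gave a version for all valuative invariants. Liu and Zhang \cite[Lemma~2.1]{LZ}, working with paving positroids, recorded a one-line inequality showing that the pieces cut away are disjoint. We use that inequality. The algebraic part, which is most of the work, turns a lattice-point count into \eqref{eq:tildephi}. In \cite{HMM} it consists of a chain of binomial identities (Chu--Vandermonde, trinomial revision, and the hockey-stick identity), carried out once for panhandle matroids and once for relaxations. This is followed by an appendix that computes the $(n-1)$st derivative of a generating function by induction and the Leibniz rule. We know of no other derivation of the closed form.

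Our contribution is to replace the whole algebraic part by Lemma~\ref{lem:beta}. We write down one integral and substitute into it each of
\[
1+yz=y(1+z)+(1-y)\qquad\text{and}\qquad 1+z=(1+yz)+(1-y)z.
\]
The first substitution gives the lattice-point count. The second gives the closed form, with the factorials in \eqref{eq:tildephi} arising as values of the beta function.

The integral itself is, after a change of variable, a coefficient of the generating function in \cite[Lemma~A.1]{HMM}; what we add is that these two substitutions evaluate it at once. Integrating a binomial identity against a beta density is a classical way to transform hypergeometric sums (see \cite{KR}), and a related integral appears in \cite[Lemma~3.1]{LZ}. The inclusion--exclusion count in Proposition~\ref{prop:count} is the standard one, as in \cite{Katzman} and \cite[Lemma~5.1]{HMM}. No result of \cite{HMM} is assumed. Beyond the definitions, we use only Ehrhart's theorem and Edmonds' inequalities for a base polytope.

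Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:panhandle} identifies panhandle polytopes with caps of the hypersimplex and shows that a relaxation attaches one cap. Section~\ref{sec:main} proves the formulas for panhandle matroids (Theorem~\ref{thm:panhandle}), relaxations (Theorem~\ref{thm:relaxation}), and paving matroids (Theorem~\ref{thm:paving}).

\section{Background and preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$. For $A\subseteq[n]$ and $x\in\R^n$, let $A^c=[n]\sm A$ and $x(A)=\sum_{j\in A}x_j$, and let $\ee_A$ be the indicator vector of $A$. The symbol $[z^k]f$ denotes the coefficient of $z^k$ in $f$. Binomial coefficients are always polynomials in the upper argument: $\binom{b}{k}=b(b-1)\cdots(b-k+1)/k!$ for integers $k\geq0$. We will use the \defterm{beta integral}
\begin{equation}\label{eq:beta}
\int_0^1y^{j}(1-y)^{k}\,dy=\frac{j!\,k!}{(j+k+1)!}\qquad(j,k\in\Z_{\geq0}).
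\end{equation}

\subsection{Matroids}
Our terminology follows \cite{Oxley}. Throughout, $M$ is a matroid on $[n]$ of rank $r\geq1$. (In rank $0$ the base polytope is a point and there are no hyperplanes.) A \defterm{hyperplane} of $M$ is a flat of rank $r-1$. The matroid is \defterm{paving} if it has no circuit of size less than $r$, that is, if all $(r-1)$-subsets are independent.

\subsection{Matroid base polytopes}
The base polytope of $U_{r,n}$ is $\Delta_{r,n}=\{x\in[0,1]^n:\ x([n])=r\}$. Edmonds' theorem \cite{Edmonds} (see also \cite[Prop.~2.3]{FeichtnerSturmfels}) states that
\begin{equation}\label{eq:edmonds}
\Po_M=\{x\in\Delta_{r,n}:\ x(F)\leq\rank(F)\text{ for every flat $F$ of $M$}\}.
\end{equation}
By Ehrhart's theorem, a polynomial formula for $\ehr_M(t)$ need only be checked at positive integers $t$. Katzman's formula \cite[Cor.~2.2]{Katzman}, which makes the first term of \eqref{eq:main} explicit, is
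\[
\ehr_{U_{r,n}}(t)=\sum_{j=0}^{r-1}(-1)^j\binom{n}{j}\binom{(r-j)t-j+n-1}{n-1}.
\]

\section{Panhandle matroids and relaxation}\label{sec:panhandle}

Let $H\subsetneq[n]$ with $|H|\geq r$. The \defterm{cap} and the \defterm{closed cap} of $H$ are
\[
C_H=\{x\in\Delta_{r,n}:\ x(H^c)<1\},\qquad \overline{C}_H=\{x\in\Delta_{r,n}:\ x(H^c)\leq1\}.
\]
Equivalently, $C_H$ is the part of $\Delta_{r,n}$ on which $x(H)>r-1$.

\begin{definition}
For $1\leq r\leq s<n$, the \defterm{panhandle matroid} $\Pan_{r,s,n}$ has as bases the $r$-subsets of $[n]$ with at most one element outside $[s]$. It is the truncation of $U_{s,s}\oplus U_{1,n-s}$ to rank $r$.
\end{definition}

\begin{proposition}\label{prop:panhandle}
The base polytope of $\Pan_{r,s,n}$ is $\overline{C}_{[s]}$.
\end{proposition}

\begin{proof}
Every vertex of the base polytope lies in $\overline{C}_{[s]}$. Conversely, if $x\in\overline{C}_{[s]}$ and $F\subseteq[n]$, then
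\[
x(F)\leq\min\big(r,\ |F\cap[s]|+\min(1,|F\sm[s]|)\big)=\rank(F),
\]
so \eqref{eq:edmonds} applies.
\end{proof}

\begin{definition}[{\cite{FNV}}]
A hyperplane $H$ of $M$ is \defterm{stressed} if all of its $r$-subsets are circuits. The \defterm{relaxation} $\Rel_H(M)$ is obtained by adding these $r$-subsets to the bases of $M$.
\end{definition}

The relaxation is again a matroid \cite[Thm.~1.2]{FNV}, although we use only the convex hull of its bases. If $|H|<r$ it is $M$ itself, so we assume $|H|\geq r$.

\begin{proposition}\label{prop:relaxation}
If $H$ is a stressed hyperplane of $M$ with $|H|\geq r$, then $\Po_{\Rel_H(M)}=\Po_M\sqcup C_H$.
\end{proposition}

\begin{proof}
A new basis $B$ is a circuit of $M$ with closure $H$. A flat $F\notin\{H,[n]\}$ therefore does not contain $B$, so $B\cap F$ is independent and $\ee_B(F)\leq\rank(F)$. Thus $\Po_{\Rel_H(M)}$ satisfies all the inequalities \eqref{eq:edmonds} for $M$ except $x(H)\leq r-1$. This gives $\Po_{\Rel_H(M)}\sm C_H=\Po_M$.

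Every $(r-1)$-subset of $H$ is independent and has closure $H$, so adding an element of $H^c$ to it gives a basis of $M$. Hence every $r$-set with at most one element outside $H$ is a basis of $\Rel_H(M)$. By Proposition~\ref{prop:panhandle}, $\overline{C}_H\subseteq\Po_{\Rel_H(M)}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{Ehrhart polynomials of panhandle matroids}

We begin with the identity from which all the closed forms follow.

\begin{lemma}\label{lem:beta}
Let $a,s\geq1$ and $b,u\geq0$ be integers, and put $n=a+s$. Then
\[
\sum_{m=0}^{u}\binom{m+a-1}{m}\binom{b+m}{s-1}
=\frac{a}{(n-1)!}\binom{u+a}{a}\sum_{\ell=0}^{s-1}(n-2-\ell)!\,\ell!\binom{b+u-\ell}{s-1-\ell}\binom{b}{\ell}.
\]
\end{lemma}

\begin{proof}
Let $f(y)=[z^{s-1}]\,(1+z)^b(1+yz)^u$. We show that both sides are equal to
\begin{equation}\label{eq:integral}
a\binom{u+a}{a}\int_0^1y^{a-1}f(y)\,dy.
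\end{equation}
Expanding $(1+yz)^u=\big(y(1+z)+(1-y)\big)^u$ gives
\[
f(y)=\sum_{m=0}^{u}\binom{u}{m}\binom{b+m}{s-1}\,y^m(1-y)^{u-m}.
\]
By \eqref{eq:beta}, the coefficient of $\binom{b+m}{s-1}$ in \eqref{eq:integral} is then $a\binom{u+a}{a}\binom{u}{m}\frac{(m+a-1)!\,(u-m)!}{(u+a)!}=\binom{m+a-1}{m}$. This is the left side.

Expanding $(1+z)^b=\big((1+yz)+(1-y)z\big)^b$ instead gives
\[
f(y)=\sum_{\ell=0}^{s-1}\binom{b}{\ell}\binom{b+u-\ell}{s-1-\ell}\,y^{s-1-\ell}(1-y)^{\ell}.
\]
By \eqref{eq:beta}, $\int_0^1y^{n-2-\ell}(1-y)^\ell\,dy=(n-2-\ell)!\,\ell!/(n-1)!$. This is the right side.
\end{proof}

For $1\leq r\leq s<n$, put $b_i=s-1-i+t(s-r-i)$ and define the polynomial
\[
\Phi_{r,s,n}(t,u)=\sum_{i=0}^{s-r}(-1)^i\binom{s}{i}\sum_{\ell=0}^{s-1}(n-2-\ell)!\,\ell!\binom{b_i+u-\ell}{s-1-\ell}\binom{b_i}{\ell}.
\]
Then $\Phi_{r,s,n}(t,t-1)$ is the polynomial $\tilde\phi_{r,s,n}(t)$ of \eqref{eq:tildephi}, and $\Phi_{r,s,n}(t,t)$ is the polynomial called $\phi_{r,s,n}(t)$ in \cite{HMM}.

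\begin{proposition}\label{prop:count}
Let $H\subseteq[n]$ have size $s$, where $1\leq r\leq s<n$. For integers $t\geq1$ and $0\leq u\leq t$,
\[
\#\{x\in t\Delta_{r,n}\cap\Z^n:\ x(H^c)\leq u\}=\frac{n-s}{(n-1)!}\binom{u+n-s}{n-s}\Phi_{r,s,n}(t,u).
\]
\end{proposition}

\begin{proof}
Put $a=n-s$, and count the points with $x(H^c)=m$, where $0\leq m\leq u$. Since $m\leq t$, the bounds $x_j\leq t$ are automatic outside $H$, so those coordinates can be chosen in $\binom{m+a-1}{m}$ ways. The numbers $t-x_j$ for $j\in H$ lie in $\{0,\dots,t\}$ and sum to $t(s-r)+m$, so they can be chosen in
\[
[q^{t(s-r)+m}]\,\frac{(1-q^{t+1})^s}{(1-q)^s}=\sum_{i=0}^{s-r}(-1)^i\binom{s}{i}\binom{b_i+m}{s-1}
\]
ways. Here the terms $q^{i(t+1)}$ of the numerator with $i>s-r$ contribute nothing, because $m\leq t$. For $i\leq s-r$ we have $b_i\geq0$, so $\binom{b_i+m}{s-1}$ is the coefficient of $q^{b_i+m-(s-1)}$ in $(1-q)^{-s}$ even when that exponent is negative. Multiply the two counts, sum over $m$, and apply Lemma~\ref{lem:beta} with $b=b_i$ for each $i$.
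\end{proof}

The lattice points of $t\overline{C}_H$ are those with $x(H^c)\leq t$, and the lattice points of $tC_H$ are those with $x(H^c)\leq t-1$. Taking $u=t-1$, we get
\begin{equation}\label{eq:cap}
|tC_H\cap\Z^n|=\frac{n-s}{(n-1)!}\binom{t-1+n-s}{n-s}\tilde\phi_{r,s,n}(t).
\end{equation}
Taking $u=t$ and using Proposition~\ref{prop:panhandle}, we get the following.

\begin{theorem}[{\cite[Cor.~5.4]{HMM}}]\label{thm:panhandle}
For $1\leq r\leq s<n$,
\[
\ehr_{\Pan_{r,s,n}}(t)=\frac{n-s}{(n-1)!}\binom{t+n-s}{n-s}\phi_{r,s,n}(t).
\]
\end{theorem}

\begin{remark}
With no substitution at all, $f(y)=\sum_{\ell=0}^{s-1}\binom{b}{s-1-\ell}\binom{u}{\ell}y^\ell$. Putting this into \eqref{eq:integral} gives the other polynomial formula for panhandle matroids, \cite[Thm.~5.3]{HMM}:
\[
\ehr_{\Pan_{r,s,n}}(t)=\binom{t+n-s}{n-s}\sum_{i=0}^{s-r}(-1)^i\binom{s}{i}\sum_{\ell=0}^{s-1}\binom{b_i}{s-1-\ell}\binom{t}{\ell}\frac{n-s}{n-s+\ell}.
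\]
\end{remark}

\subsection{Ehrhart polynomials of stressed-hyperplane relaxations}

\begin{theorem}[{\cite[Thm.~5.9]{HMM}}]\label{thm:relaxation}
Let $M$ be any matroid of rank $r$ on $[n]$, and let $H$ be a stressed hyperplane of size $s\geq r$. Then
\[
\ehr_{\Rel_H(M)}(t)=\ehr_M(t)+\frac{n-s}{(n-1)!}\binom{t-1+n-s}{n-s}\tilde\phi_{r,s,n}(t).
\]
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:relaxation} with \eqref{eq:cap}.
\end{proof}

\subsection{Ehrhart polynomials of paving matroids}

For paving matroids all the caps can be removed at once, so no relaxation is needed.

\begin{theorem}[{\cite[Thm.~5.11]{HMM}}]\label{thm:paving}
Let $M$ be a paving matroid of rank $r$ on $[n]$, and let $\HH_s$ be the set of its hyperplanes of size $s$. Then
\begin{equation}\label{eq:slicing}
\Delta_{r,n}=\Po_M\sqcup\bigsqcup_{s=r}^{n-1}\ \bigsqcup_{H\in\HH_s}C_H,
\end{equation}
where for $H\in\HH_s$ the closed cap $\overline{C}_H$ is the base polytope of a copy of $\Pan_{r,s,n}$. Moreover,
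\[
\ehr_M(t)=\ehr_{U_{r,n}}(t)-\sum_{s=r}^{n-1}|\HH_s|\,\frac{n-s}{(n-1)!}\binom{t-1+n-s}{n-s}\tilde\phi_{r,s,n}(t).
\]
\end{theorem}

\begin{proof}
The inequalities \eqref{eq:edmonds} for $[n]$ and for independent flats hold on all of $\Delta_{r,n}$. Since $M$ is paving, every other flat is a hyperplane of size at least $r$. So $\Delta_{r,n}\sm\Po_M$ is the union of the caps in \eqref{eq:slicing}. Distinct hyperplanes $H,H'$ meet in a set of rank at most $r-2$, hence of size at most $r-2$. Therefore every $x\in\Delta_{r,n}$ satisfies
\[
x(H)+x(H')=x(H\cup H')+x(H\cap H')\leq r+(r-2),
\]
and $x(H)$ and $x(H')$ cannot both exceed $r-1$. Thus the caps are disjoint, which proves \eqref{eq:slicing}. The closed caps are identified by Proposition~\ref{prop:panhandle}. Finally, dilate \eqref{eq:slicing} by $t$ and count lattice points using \eqref{eq:cap}.
\end{proof}

\begin{remark}
If $s=r$, then $b_0=r-1$, and $\Phi_{r,r,n}(t,u)$ depends only on $u$. So \eqref{eq:cap} equals $\ehr_{\Pan_{r,r,n}}(t-1)$, and Theorem~\ref{thm:paving} specializes to Ferroni's formula for sparse paving matroids \cite{FerroniNotPositive}.
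\end{remark}

\begin{example}
The Fano matroid has $r=3$, $n=7$, and seven hyperplanes, all of size $3$. Here $\tilde\phi_{3,3,7}(t)=12(5t^2+9t+1)$, so
\[
\ehr_M(t)=\binom{3t+6}{6}-7\binom{2t+5}{6}+21\binom{t+4}{6}-\frac{7}{15}\binom{t+3}{4}(5t^2+9t+1).
\]
At $t=1$ this is $35-7=28$, the number of bases. At $t=2$ it is $357-91=266$, in agreement with the polynomial computed for this matroid in \cite{HMM}.
\end{example}

\end{document}
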